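\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Gaps between hypergraph Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Sch\"ulke, Wang, Yang, and Zhang proved that $\pi(K_\ell^{(k)})$ is strictly increasing in $\ell$. We show that $\pi(K_{\ell+1}^{(k)})-\pi(K_\ell^{(k)})\geq c\ell^{-k}$ for all $\ell>k$ when $3\leq k\leq14$, which is best possible up to the constant. For larger $k$, we obtain the same increase within $\lceil\log_2k\rceil-2$ steps, and an increase of $c_k\ell^{-k-1}$ in every step. We also solve a problem of these authors: for all $3\leq t\leq k$, the $k$-graphs on $k+1$ vertices with $t$ and with $t+1$ edges have different Tur\'an densities. Finally, we prove that $\pi(K_\ell^{(3)-})<\pi(K_\ell^{(3)})$ for every $\ell\geq4$.
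\end{abstract}

\maketitle

\section{Introduction}

For a $k$-uniform hypergraph (or $k$-graph) $F$, let $\ex(n,F)$ be the largest size of an $n$-vertex $k$-graph with no copy of $F$. The ratio $\ex(n,F)/\binom nk$ is non-increasing in $n$, and its limit $\pi(F)$ is the Tur\'an density of $F$. We write $K_\ell^{(k)}$ for the $k$-uniform clique of order $\ell$, and $K_\ell^{(k)-}$ for the result of deleting one of its edges.

No value $\pi(K_\ell^{(k)})$ with $\ell>k\geq3$ is known, and Ma and Zhao~\cite{MZ} recently disproved Tur\'an's conjectured formula for $k=3$ and all $\ell\geq5$. On the other hand, $1-\pi(K_\ell^{(k)})$ is known to have order $\ell^{1-k}$ for fixed $k$. De Caen~\cite{dC} proved the lower bound $\binom{\ell-1}{k-1}^{-1}$, and the complement of $\lfloor(\ell-1)/k\rfloor$ disjoint cliques of equal size shows that
\begin{equation}\label{eq:order}
1-\pi(K_\ell^{(k)})\leq1-\pi(K_\ell^{(k)-})\leq(2k/\ell)^{k-1}.
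\end{equation}

Such estimates are too coarse to compare consecutive cliques. Nevertheless, by modifying an extremal hypergraph near a small set of vertices, Liu, Sch\"ulke, Wang, Yang, and Zhang~\cite[Theorem~1.1]{LSWYZ} showed that
\begin{equation}\label{eq:source}
\pi(K_\ell^{(k)})<\pi(K_{\ell+1}^{(k)})\qquad\text{and}\qquad\pi(K_\ell^{(k)-})<\pi(K_{\ell+1}^{(k)-})
\end{equation}
whenever $\ell>k\geq3$. With its parameters optimised, their argument gives gaps of order $\ell^{-k(k-1)}$, which is $\ell^{-6}$ for $3$-graphs. We know of no better bound in the literature. Our main result gives the optimal exponent in all uniformities up to $14$.

\begin{theorem}\label{thm:sharp}
There is $c>0$ such that for $3\leq k\leq14$ and all $\ell>k$,
\[
\pi(K_{\ell+1}^{(k)})-\pi(K_\ell^{(k)})\geq c\ell^{-k}.
\]
If in addition $k$ is odd, then also $\pi(K_{\ell+1}^{(k)-})-\pi(K_\ell^{(k)-})\geq c\ell^{-k}$.
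\end{theorem}

By~\eqref{eq:order}, the gaps with $L\leq\ell<2L$ sum to $O(L^{1-k})$, so at least half of them are $O(\ell^{-k})$. Thus only the constant in Theorem~\ref{thm:sharp} can be improved. For arbitrary $k$ we prove two slightly weaker bounds. Put $s(k)=1$ for $3\leq k\leq14$ and $s(k)=\lceil\log_2k\rceil-2$ for $k\geq15$.

\begin{theorem}\label{thm:all}
For every $k\geq3$ there is $c_k>0$ such that for all $\ell>k$,
\begin{enumerate}
\item\label{it:steps} $\pi(K_{\ell+s(k)}^{(k)})-\pi(K_\ell^{(k)})\geq c_k\ell^{-k}$, and
\item\label{it:weak} both gaps in~\eqref{eq:source} are at least $c_k\ell^{-k-1}$.
\end{enumerate}
\end{theorem}

As in~\cite{LSWYZ}, we modify an unknown extremal hypergraph. The new ingredient is information about its structure: a positive proportion of its non-edges contain a suitable configuration of sets that have large degree in the complement (Lemma~\ref{lem:structure}).

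We also separate hypergraphs that differ in a single edge. Let $H_t^{(k)}$ be the $k$-graph consisting of $t$ edges on $k+1$ vertices. It was shown in~\cite{LSWYZ} that $\pi(H_t^{(k)})<\pi(H_{t+2}^{(k)})$, and Problem~4.2 there asks whether $t+2$ can be replaced by $t+1$. Pikhurko, Yang, and Zhu~\cite{PYZ} have since determined $\pi(H_t^{(k)})$ up to a constant factor, and asymptotically when $t/\log k\to\infty$, but their error terms are too large to decide this. We give a positive answer in the whole range.

\begin{theorem}\label{thm:daisy}
If $3\leq t\leq k$, then $\pi(H_t^{(k)})<\pi(H_{t+1}^{(k)})$.
\end{theorem}

The case $t=k$ says that $\pi(K_{k+1}^{(k)-})<\pi(K_{k+1}^{(k)})$. For $3$-graphs we prove this for cliques of every order. Since $K_\ell^{(3)}\subseteq K_{\ell+1}^{(3)-}$, this strengthens both parts of~\eqref{eq:source} for $k=3$.

\begin{theorem}\label{thm:minus}
If $\ell\geq4$, then $\pi(K_\ell^{(3)-})<\pi(K_\ell^{(3)})$.
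\end{theorem}

Theorems~\ref{thm:sharp} and~\ref{thm:all} are proved in Section~\ref{sec:main}, and Theorems~\ref{thm:daisy} and~\ref{thm:minus} in Section~\ref{sec:edge}. Section~\ref{sec:end} describes what remains open.

\subsection*{Notation}
We identify a $k$-graph $G$ with its edge set, so $|G|$ is its number of edges. Its number of vertices is $v(G)$ and its independence number is $\alpha(G)$. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

\section{Proof of main result}\label{sec:main}

Throughout this section $\ell>k\geq3$ and $s=s(k)$, implicit constants depend only on $k$, and $n$ is large in terms of $k$ and $\ell$. Let $F$ be $K_\ell^{(k)}$ or $K_\ell^{(k)-}$, and let $G$ be the \emph{complement} of a largest $F$-free $k$-graph on an $n$-set $V$. Every $\ell$-set contains an edge of $G$, and it contains two if $F=K_\ell^{(k)-}$.

Put $p=4\ell/n$ and define the \emph{weight} of a family $\mathcal F$ of subsets of $V$ by $\mu(\mathcal F)=\sum_{B\in\mathcal F}p^{|B|}$. With $C=4^k(2k)^{k-1}$, we have
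\begin{equation}\label{eq:weight}
3\ell\leq\mu(G)\leq C\ell.
\end{equation}
The upper bound follows from~\eqref{eq:order}. For the lower bound, take a $p$-random subset of $V$ and delete a vertex from each of its edges, which gives $\ell>\alpha(G)\geq4\ell-\mu(G)$. Decreasing $\mu(G)$ by $x$ increases the density of the complement by at least $x(4\ell)^{-k}$. Our aim is therefore to save a constant amount of weight.

We will need to forbid sets of fewer than $k$ vertices. Fix a partition of $V$ into $g=\lceil\ell/(3k)\rceil$ almost equal parts. For $|B|<k$, let $\Ext(B)$ consist of the $k$-sets $f\supseteq B$ for which $f\setminus B$ lies in one part. For $|B|=k$, let $\Ext(B)=\{B\}$. Each part has $O(1/p)$ vertices, so
\begin{equation}\label{eq:ext}
\mu(\Ext(B))=O(\ell p^{|B|}).
\end{equation}
Moreover, if $|B|<k$, then every $S\supseteq B$ with $|S|>\ell$ contains at least two members of $\Ext(B)$. This is clear for $g=1$. For $g\geq2$ it follows from $|S\setminus B|>3k(g-1)-k\geq kg$.

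We begin with the short proof of the weaker bound, which shows the form of the later construction.

\begin{proof}[Proof of Theorem~\ref{thm:all}\eqref{it:weak}]
Mark each vertex independently with probability $\rho$. Delete all edges of $G$ containing a marked vertex, and then add $\Ext(B)$ for each pair $B$ of marked vertices. An $(\ell+1)$-set contains either $\ell$ unmarked vertices or two added edges. So the complement of the new $k$-graph is $K_{\ell+1}^{(k)}$-free, and it is $K_{\ell+1}^{(k)-}$-free if $F=K_\ell^{(k)-}$. By~\eqref{eq:weight} and~\eqref{eq:ext}, the expected weight saved is at least $3\rho\ell-O(\rho^2\ell^3)$. This is $\Omega(1/\ell)$ when $\rho\ell^2$ is a small constant.
\end{proof}

The loss in this proof comes from the factor $\ell$ in~\eqref{eq:ext}. To avoid it, we will assemble sets of exactly $k$ vertices from pieces of the deleted edges. The next three lemmas find these pieces.

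A \emph{labelled} $k$-graph is one in which every edge $e$ has a \emph{level} $h(e)\in[k]$ and two distinct special vertices $z(e),u(e)\in e$. A \emph{fork} is a triple $(e,e_1,e_2)$ of edges with
\[
h(e)\leq h(e_1)=h(e_2),\quad u(e_1)=u(e_2)\notin e,\quad z(e_1)\in e\setminus e_2,\quad z(e_2)\in e\setminus e_1.
\]
The first lemma says that without forks, the deletion bound for the independence number can be improved by an arbitrarily large factor. It is a qualitative relative of the theorems on uncrowded, linear, and triangle-free hypergraphs in~\cite{AKPSS,DLR,LP}. Here we need to allow large intersections and most kinds of triangles.

\begin{lemma}\label{lem:fork}
For every $\eps\in(0,1]$ there is $q=q(k,\eps)\in(0,1]$ such that every labelled $k$-graph $H$ without forks satisfies
\[
\alpha(H)\geq(1-\eps)q\,v(H)-\eps q^k|H|.
\]
\end{lemma}

\begin{proof}
We prove this for $k$-graphs with all levels at most $j$, by induction on $j$. For $j=0$ there are no edges and we take $q=1$. Let $j\geq1$, and write $H^*$ for the set of edges of level $j$. Call a pair $(\eps,\gamma)$ \emph{feasible} if there is $q\in(0,1]$ such that all fork-free $H$ with levels at most $j$ satisfy
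\begin{equation}\label{eq:feasible}
\alpha(H)\geq(1-\eps)q\,v(H)-q^k\bigl(\eps|H|+\gamma|H^*|\bigr).
\end{equation}
Deleting a vertex from each edge of $H^*$ and using the induction hypothesis, we see that for every $\eps\in(0,1]$ some pair $(\eps,q^{1-k})$ is feasible.

We claim that if $(\eps,\gamma)$ is feasible, $\eps\leq1$, and $0<\beta\leq1/2$, then $(\eps+\beta,(1-2^{-k})\gamma)$ is feasible. Applying this $r$ times with $\beta=\eps/r$, for large $r$, shows that $(2\eps,\eps)$ is feasible for every $\eps\leq1/3$. That is the required statement with $3\eps$ in place of $\eps$.

To prove the claim, let $q$ be as in~\eqref{eq:feasible}, and put $b=\lceil q^{1-k}/\beta\rceil$ and $\sigma=\beta^b$. Choose independently a $\sigma$-random set $U$ and a $\beta$-random set $X$ of vertices of $H$. For a vertex $z$, let
\[
T(z)=\{u(e): e\in H^*,\ z(e)=z,\ e-z\subseteq U\}\subseteq U.
\]
Form a set $Z$ as follows: each vertex $z\notin U$ with $|T(z)|\leq b$ and $T(z)\subseteq X$ is included independently with probability $\sigma\beta^{-|T(z)|}\leq1$. Conditional on $U$ alone, a vertex $z\notin U$ lies in $Z$ with probability $\sigma$ if $|T(z)|\leq b$, and with probability $0$ otherwise. Let $Y=(U\setminus X)\cup Z$. Since $\sum_z\EE|T(z)|\leq\sigma^{k-1}|H|$ and $\sigma\leq\beta$, Markov's inequality gives
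\[
\EE|Y|\geq2(1-\beta)\sigma\,v(H)-\sigma^k|H|/b.
\]

Now fix $e\in H$ and condition on $U$. If $T(z)$ meets $e$ for some $z\in e\setminus U$, then $e\not\subseteq Y$, because $z\in Z$ forces $T(z)\subseteq U\cap X$. In particular, this happens when $e\in H^*$ and $e\setminus U=\{z(e)\}$.

Otherwise the sets $T(z)$ with $z\in e\setminus U$ are pairwise disjoint. Indeed, a common vertex of $T(z_1)$ and $T(z_2)$ comes from edges $e_1,e_2\in H^*$ with $e_i\setminus U=\{z_i\}$, and then $(e,e_1,e_2)$ is a fork. Hence the events $z\in Z$ for $z\in e\setminus U$ are conditionally independent, and $\PP(e\subseteq Y\mid U)\leq\sigma^{|e\setminus U|}$.

Summing over the $2^k$ values of $e\cap U$, we get $\PP(e\subseteq Y)\leq(2\sigma)^k$ for all $e\in H$, and $\PP(e\subseteq Y)\leq(1-2^{-k})(2\sigma)^k$ for $e\in H^*$. Apply~\eqref{eq:feasible} to $H[Y]$ and take expectations. As $q/b\leq\beta q^k$, this proves the claim with $2\sigma q$ in place of $q$.
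\end{proof}

The second lemma concerns a family $\cL$ of non-empty subsets of a $k$-set $e$. We use the following terms.
\begin{itemize}
\item $\cL$ is \emph{closed} if it contains $e$ and all singletons, and contains $P\cap Q$ and $P\cup Q$ whenever $P,Q\in\cL$ intersect.
\item Two distinct vertices $z,u\in e$ are \emph{split} if there are $P,Q\in\cL$ with $P\cup Q\in\cL$, $z\in P\setminus Q$, and $u\in Q\setminus P$.
\item An \emph{end} is the complement in $e$ of a maximal member of $\cL\setminus\{e\}$.
\item $\cL$ is \emph{good} if for some $2\leq m\leq s+1$ it has $m$ members, not necessarily distinct, which have a common vertex and whose sizes sum to $k$.
\end{itemize}

\begin{lemma}\label{lem:family}
Let $\cL$ be closed, and suppose that every pair of vertices is split.
\begin{enumerate}
\item\label{it:diff} If $M\subsetneq B$ are members with no member strictly between them, then $B\setminus M\in\cL$. In particular, every end is a member.
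\item\label{it:good} If $\cL$ has two disjoint members of size $j$ and all ends have size at most $j$, then $\cL$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\eqref{it:diff}, fix $u\in B\setminus M$. Given $z\in M$, take sets $P,Q$ that split $z,u$. Intersecting them with $B$, we may assume $P,Q\subseteq B$. The member $M\cup P$ avoids $u$, so it equals $M$. The member $M\cup P\cup Q$ contains $u$, so it equals $B$. Hence $B\setminus M\subseteq Q\subseteq B-z$. The intersection of these sets $Q$ over all $z\in M$ is $B\setminus M$.

By~\eqref{it:diff}, every member with at least two vertices is a disjoint union of two members. Passing repeatedly to the larger one, we find in each member $M$ a chain of members with sizes
\begin{equation}\label{eq:chain}
1=n_0<n_1<\dots<n_r=|M|,\qquad n_{i+1}\leq2n_i.
\end{equation}
In particular, $n_1=2$ if $|M|\geq2$, and $n_2\in\{3,4\}$ if $|M|\geq3$.

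For~\eqref{it:good}, we may assume that no two intersecting members, equal or not, have sizes summing to $k$. Then no member has size $k/2$ or $k-1$. So $k\geq4$, and by~\eqref{eq:chain} no member has size $k-2$ either. Moreover, an end is the only member of its size, since any other would meet its complement. Thus every end has size between $3$ and $j-1$.

We first show that $j\geq6$. Take an end $E$, and extend it to a maximal member of $\cL\setminus\{e\}$. The complement of this member is an end $E'$ disjoint from $E$. Since $|E|\neq|E'|$, we have $j\geq5$ and $k\geq10$. If $j=5$, then these two ends have sizes $3$ and $4$. But the member $(e\setminus E)\cap(e\setminus E')$ has at least three vertices, so it contains a further member of size $3$ or $4$, a contradiction.

Next we show that $k\geq2j+3$. Otherwise $k\in\{2j+1,2j+2\}$. Let $B,B'$ be disjoint members of size $j$. No member properly contains one of them and avoids the other, as its size would be $k-j$ or $k/2$. So a minimal member $B^+\supsetneq B$ meets $B'$. By~\eqref{it:diff}, $(B^+\setminus B)\cup B'$ is a member. It avoids $B$, so it equals $B'$. Therefore $B^+\cup B'=B\cup B'$ is a member of size $k-1$ or $k-2$, a contradiction.

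It follows that $k\geq15$, which finishes the proof for $k\leq14$. For $k\geq15$ we have $k\leq2^{s+2}$, so $|E|\leq j-1\leq(k-5)/2\leq2^{s+1}-2$. Consider a chain~\eqref{eq:chain} in $M=e\setminus E$, and note that $|E|<|M|$. Subtracting from an integer $1\leq x<|M|$ the largest $n_i\leq x$ leaves less than $x/2$. Hence, by induction on $a$, every such $x\leq2^{a+1}-2$ is a sum of at most $a$ of the numbers $n_i$, with repetition allowed. So $|E|$ is the sum of the sizes of at most $s$ members of the chain. Together with $M$, they show that $\cL$ is good.
\end{proof}

We now return to $G$. For $J\subseteq V$, define the normalised degree
\[
d(J)=p^{k-|J|}\,|\{e\in G:J\subseteq e\}|.
\]
Thus $d(\varnothing)=\mu(G)$, every edge $e$ has $d(e)=1$, and the edges containing $J$ have weight $p^{|J|}d(J)$. Double counting gives, for every $J$,
\begin{equation}\label{eq:count}
\sum_{B\supseteq J}p^{|B\setminus J|}d(B)\leq2^kd(J).
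\end{equation}

\begin{lemma}\label{lem:structure}
There are $\eta=\eta(k)>0$ and $G_0\subseteq G$ with $\mu(G_0)\geq\eta\ell$ such that for every $e\in G_0$,
\begin{itemize}
\item $d(J)\leq1/\eta$ for all non-empty $J\subseteq e$, and
\item the non-empty sets $B\subseteq e$ with $d(B)\geq\eta$ form a good family.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q$ be given by Lemma~\ref{lem:fork} for $\eps=1/C$, and put $\xi=q^{3k}/6$ and $\Delta=2^kC/\xi$. Let $\mathcal J$ be the family of non-empty sets $J$ with $d(J)>\Delta$. By~\eqref{eq:weight} and~\eqref{eq:count}, $\mu(\mathcal J)\leq\xi\ell$. Let $G^\circ$ consist of the edges that contain no member of $\mathcal J$.

Choose $1=\lambda_0>\lambda_1>\dots>\lambda_{\lceil\Delta\rceil}>0$, each sufficiently small in terms of $k$ and its predecessor. An edge has $2^k$ subsets. So there are consecutive terms $\lambda>\lambda'$ for which the edges having a non-empty subset $J$ with $\lambda'\leq d(J)<\lambda$ have weight at most $2^kC\ell/\Delta=\xi\ell$. Call a non-empty set $J$ \emph{heavy} if $d(J)\geq\lambda$, and \emph{light} if $d(J)<\lambda'$. Let $\cL(e)$ be the family of heavy subsets of $e$. Call $e\in G^\circ$ \emph{regular} if each of its non-empty subsets is heavy or light and $\cL(e)$ is closed.

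\smallskip
\emph{Step 1: the irregular edges of $G^\circ$ have weight at most $3\xi\ell$.}
The edges containing a light singleton have weight at most $pn\lambda'\leq\xi\ell$. Every irregular edge not yet counted contains heavy sets $P,Q$ such that $J=P\cap Q$ is non-empty and one of $J$ and $P\cup Q$ is light. In this case $d(P\cup Q)\leq\Delta\lambda'/d(J)$. By~\eqref{eq:count}, these edges have weight at most
\[
\sum_{J:\,d(J)>0}p^{|J|}\Bigl(\frac{2^kd(J)}{\lambda}\Bigr)^2\frac{\Delta\lambda'}{d(J)}\leq\frac{8^kC\Delta\lambda'}{\lambda^2}\,\ell\leq\xi\ell.
\]

\smallskip
Let $G_0$ be the set of regular edges $e$ for which $\cL(e)$ is good, and let $G_1$ be the set of all other regular edges. It suffices to show that $\mu(G_0)\geq\xi\ell$. We label each $e\in G_1$ as follows. If some pair is not split in $\cL(e)$, let $z(e),u(e)$ be such a pair and put $h(e)=k$. Otherwise take a largest end $E(e)$, choose $z(e)\in E(e)$ and $u(e)\in e\setminus E(e)$, and put $h(e)=|E(e)|<k$. Let $\mathcal T$ be the family of sets $e\cup e_1\cup e_2$, where $(e,e_1,e_2)$ is a fork of $G_1$.

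\smallskip
\emph{Step 2: $\mu(\mathcal T)\leq\xi\ell$.}
Consider a fork, and put $P_i=e\cap e_i$ and $Q=e_1\cap e_2$. These sets are non-empty. We claim that one of
\[
P_1,\quad P_2,\quad Q,\quad P_1\cup Q,\quad P_2\cup Q
\]
is light. Suppose that all are heavy. Then $P_i$ and $Q$ split $z(e_i),u(e_i)$, so the common level $j$ of $e_1$ and $e_2$ is less than $k$. Let $M_i=e_i\setminus E(e_i)$, a maximal member of $\cL(e_i)\setminus\{e_i\}$. Both $M_i$ and $Q$ contain $u(e_i)$. The member $M_i\cup Q$ avoids $z(e_i)$, so $Q\subseteq M_i$. The member $M_i\cup P_i\cup Q$ contains $z(e_i)$, so it equals $e_i$. Hence $E(e_i)\subseteq P_i\setminus Q$.

It follows that $E(e_1)$ and $E(e_2)$ are disjoint $j$-subsets of $e$, and they are heavy by Lemma~\ref{lem:family}\eqref{it:diff}. Since $h(e)\leq j<k$, every pair is split in $\cL(e)$ and all its ends have size at most $j$. By Lemma~\ref{lem:family}\eqref{it:good}, $\cL(e)$ is good. This contradicts $e\in G_1$ and proves the claim.

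Therefore the edges of a fork can be listed as $f_1,f_2,f_3$ so that one of the non-empty sets $J_2=f_2\cap f_1$ and $J_3=f_3\cap(f_1\cup f_2)$ is light. Both have normalised degree at most $\Delta$. Choosing $f_1,J_2,f_2,J_3,f_3$ in this order, we obtain
\[
\mu(\mathcal T)\leq2\cdot C\ell\cdot2^k\cdot4^k\cdot\Delta\lambda'\leq\xi\ell.
\]

\smallskip
\emph{Step 3: sampling.}
Let $\mathcal F=\mathcal J\cup\mathcal T\cup(G^\circ\setminus G_1)$. Take a $(p/q)$-random subset of $V$ and delete a vertex from every member of $\mathcal F$ inside it. The expected number of deletions is at most $q^{-3k}\mu(\mathcal F)$. The subgraph of $G$ induced on the remaining vertices is contained in $G_1$ and has no fork. Applying Lemma~\ref{lem:fork} and taking expectations gives
\[
\ell>(1-\eps)pn-q^{-3k}\mu(\mathcal F)-\eps\mu(G)\geq2\ell-q^{-3k}\mu(\mathcal F).
\]
So $6\xi\ell<\mu(\mathcal F)\leq5\xi\ell+\mu(G_0)$, as required.
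\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}\eqref{it:steps}]
Take $\eta$ and $G_0$ from Lemma~\ref{lem:structure}. There are fewer than $2^k$ partitions of the integer $k$. After passing to a subgraph of $G_0$ of weight at least $2^{-k}\eta\ell$, we may therefore assume that there are $2\leq m\leq s+1$ and $j_1\leq\dots\leq j_m$ with sum $k$ such that the following holds. Each $e\in G_0$ has a \emph{root} $r(e)$ and subsets $B_1(e),\dots,B_m(e)$ containing $r(e)$, with $|B_i(e)|=j_i$ and $d(B_i(e))\geq\eta$.

A \emph{pattern} is a sequence $(r(e_i),B_i(e_i))_{i\in[m]}$, where $e_1,\dots,e_m\in G_0$ have distinct roots. Its \emph{span} is $\bigcup_iB_i(e_i)$. We count each pattern once, however many choices of edges produce it.

Mark each vertex independently with probability $\rho\leq1/\ell$. Let $D$ be the set of edges of $G_0$ with a marked root. Let $A$ be the union of the families $\Ext(B)$, where $B$ runs over the spans of patterns with all roots marked. Put
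\[
G'=(G\setminus D)\cup A.
\]
Every $(\ell+s)$-set $S$ contains an edge of $G'$. Indeed, if the edges of $D$ inside $S$ have at least $m$ distinct roots, then $S$ contains an edge of $A$. Otherwise removing these roots leaves at least $\ell$ vertices, and these contain an edge of $G\setminus D$.

To estimate $\mu(A)$, choose a pattern one term at a time. Let $W$ be the union of the sets already chosen, and fix $J\subseteq W$. By~\eqref{eq:count}, the sum of $p^{|B\setminus W|}$ over the possible next terms $(r,B)$ with $B\cap W=J$ is at most $k2^kd(J)/\eta$. For $J=\varnothing$ this is $O(\ell)$. For $J\neq\varnothing$ the sum is $O(1)$, since it is empty unless $J$ lies in an edge of $G_0$.

So the sum of $p^{|\mathrm{span}|}$ is $O(\ell^m)$ over the patterns whose sets are pairwise disjoint, and $O(\ell^{m-1})$ over all other patterns. In the first case the span has exactly $k$ vertices, and in the second we use~\eqref{eq:ext}. Altogether,
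\[
\EE\mu(A)=O\bigl((\rho\ell)^m\bigr)=O\bigl((\rho\ell)^2\bigr),\qquad\text{while}\qquad\EE\mu(D)\geq2^{-k}\eta\,\rho\ell.
\]
If $\rho\ell$ is a small constant, then some outcome has $\mu(G)-\mu(G')=\Omega(1)$. Taking $F=K_\ell^{(k)}$ and letting $n\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Here $s=1$, so the first statement is Theorem~\ref{thm:all}\eqref{it:steps}. For the second, run the same construction with $F=K_\ell^{(k)-}$. We have $m=2$, and $2j_1<k$ because $k$ is odd. We must show that every $(\ell+1)$-set $S$ contains two edges of $G'$, and we may assume that it contains at most one edge of $A$. It suffices to find a vertex of $S$ lying in all edges of $D$ inside $S$, since the other $\ell$ vertices then contain two edges of $G\setminus D$.

This is immediate unless $S$ contains edges $e,e'\in D$ with different roots. In that case $S$ contains exactly one edge $f$ of $A$. For any edges $e_1,e_2\in D$ inside $S$ with different roots, the set $B_1(e_1)\cup B_2(e_2)$ has $k$ vertices, as otherwise it would give two edges of $A$ inside $S$. Hence $B_2(e_2)=f\setminus B_1(e_1)$. It follows that every edge of $D$ inside $S$ contains $f\setminus B_1(e)$ or $f\setminus B_1(e')$. These two sets have a common vertex because $2j_1<k$.
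\end{proof}

\section{Separation by a single edge}\label{sec:edge}

A $k$-graph is $H_t^{(k)}$-free exactly when every $(k+1)$-set contains at most $t-1$ edges. Adding a partial design raises these counts by at most one; compare~\cite[Proposition~2.1]{LSWYZ} and the remark after it. On $N$ vertices this gains $\Omega(1/N)$ in density, but an ordinary blow-up loses an amount of the same order. We use a blow-up that loses only $O(1/N^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:daisy} for $t\geq4$]
Let $N$ be large, and let $H$ be an $H_t^{(k)}$-free $k$-graph on $N+1$ vertices with density $\sigma\geq\pi(H_t^{(k)})$. No $(k+1)$-set is complete. By Ramsey's theorem and averaging, at least a proportion $\gamma=\gamma(k)>0$ of the $(k+1)$-sets are independent.

Choose a vertex $u$ uniformly at random, and put $V=V(H)-u$. Let $L$ be the family of $(k-1)$-sets $f\subseteq V$ with $f+u\in H$. Among the $k$-sets $e\subseteq V$ for which $e+u$ is independent, take a maximal family $D$ in which no two sets share $k-1$ vertices. Then $D\cap H=\varnothing$ and $\EE|D|\geq\gamma\binom Nk/(kN)$.

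Replace the vertices of $V$ by large classes of equal size. Let $H'$ consist of the $k$-sets whose set of classes belongs to $H[V]\cup D\cup L$. Consider a $(k+1)$-set $S$, and let $T\subseteq V$ be its set of classes.
\begin{itemize}
\item If $|T|=k+1$, then $S$ contains at most $t-1$ edges coming from $H$ and at most one coming from $D$.
\item If $|T|=k$ and $T\in D$, then $S$ contains exactly two edges, as $T+u$ is independent.
\item If $|T|=k$ and $T\notin D$, then each edge in $S$ corresponds to an edge of $H$ in $T+u$. The set $T$ is used at most twice and every other edge at most once. So $S$ contains at most $t$ edges.
\item If $|T|\leq k-1$, then $S-x$ can be an edge only when $|T|=k-1$ and $x$ shares its class with another vertex of $S$. There are at most $4\leq t$ such vertices $x$.
\end{itemize}
Thus $H'$ is $H_{t+1}^{(k)}$-free.

As the classes grow, the density of $H'$ tends to the probability that the set of values of $k$ independent uniform elements of $V$ lies in $H[V]\cup D\cup L$. This set has size $k$ or $k-1$ with probability $1-O(N^{-2})$, and it is uniform given its size. Both $H[V]$ and $L$ have expected density $\sigma$. So for some $u$ the limiting density is at least $\sigma-O(N^{-2})+\Omega(N^{-1})$, which exceeds $\pi(H_t^{(k)})$ for large $N$.
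\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:daisy} for $t=3$]
Let $H$ be a largest $H_3^{(k)}$-free $k$-graph on $n\geq2k$ vertices. By averaging, its density is at most $2/(k+1)\leq1/2$. Put $\theta_0=1$ and $\theta_{i+1}=(\theta_i/k)^k/(16k)$. For some $0\leq i<4k$, at most a proportion $1/(4k)$ of the $(k-1)$-sets have degree in $[\theta_{i+1}n,\theta_in)$. Call a $(k-1)$-set \emph{small} if its degree is below $\theta_{i+1}n$, and \emph{large} if its degree is at least $\theta_in$. Let $H'$ be obtained by deleting all edges that contain a small set. Then
\[
|H\setminus H'|\leq\theta_{i+1}n\binom n{k-1}\leq\frac18\Bigl(\frac{\theta_i}k\Bigr)^k\binom nk.
\]

Assign the vertices independently and uniformly to parts $V_1,\dots,V_k$, and choose independent uniform vertices $u_1,\dots,u_k$. Let $D$ consist of the sets $e=\{x_1,\dots,x_k\}$ with $x_j\in V_j$ such that for every $j$, either $e-x_j$ is small or $(e-x_j)+u_j\in H$. At least a quarter of all $k$-sets are non-edges of $H$ whose $(k-1)$-subsets are all small or large. Each of them lies in $D$ with probability at least $(\theta_i/k)^k$. So for some outcome
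\[
|H'\cup D|\geq|H|+\frac18\Bigl(\frac{\theta_{4k}}k\Bigr)^k\binom nk.
\]

It remains to check that every $(k+1)$-set $S$ contains at most three edges of $H'\cup D$. This is clear if $S$ contains at most one edge of $D$. Otherwise it contains exactly two, say $S-x$ and $S-x'$. Suppose that $S-y\in H'$ for some $y\notin\{x,x'\}$, and let $y\in V_j$. Neither $S-x-y$ nor $S-x'-y$ is small, so both form edges of $H$ with $u_j$. In particular, $u_j\notin S-y$. Then the $(k+1)$-set $(S-y)+u_j$ contains three edges of $H$, a contradiction. Hence $S$ contains only two edges.
\end{proof}

For Theorem~\ref{thm:minus} we use the limit theorem of Elek and Szegedy~\cite{ES}, in the form given by Zhao~\cite{Zhao}. It says that every sequence of $3$-graphs of growing order has a subsequence along which the homomorphism density of each $3$-graph $F$ tends to
\begin{equation}\label{eq:limit}
\int\prod_{abc\in F}W(x_a,x_b,x_c,x_{ab},x_{ac},x_{bc})\,dx.
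\end{equation}
Here $W\colon[0,1]^6\to[0,1]$ is a measurable function, independent of $F$, which is invariant under permuting $a,b,c$.

\begin{proof}[Proof of Theorem~\ref{thm:minus}]
Let $F=K_\ell^{(3)-}$ and $\tau=1-\pi(K_\ell^{(3)})>0$, and suppose that $\pi(F)=1-\tau$. In this proof $|\cdot|$ denotes measure. For a probability space $\Omega$, call a symmetric measurable set $\Gamma\subseteq\Omega^3$ a \emph{cover} if almost every $\ell$-tuple contains a triple from $\Gamma$. Labelling $n$ vertices by independent points of $\Omega$ shows that every cover has $|\Gamma|\geq\tau$.

We first construct an optimal cover in which almost every $\ell$-tuple contains two triples. Let $W$ be a limit of largest $F$-free $3$-graphs. Every pair of vertices of $F$ lies in an edge, so homomorphisms from $F$ are injective and~\eqref{eq:limit} vanishes. It still vanishes after we replace $W$ by the indicator of $\{W>0\}$, and then $\int W\geq1-\tau$. With addition modulo $1$, the map $(s_1,s_2,s_3)\mapsto(s_1+s_2,s_1+s_3,s_2+s_3)$ preserves measure, as its determinant is non-zero. Since translation is continuous in $L^1$, the function
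\[
\varphi(y)=\int\prod_{abc\in F}W(x_a,x_b,x_c,\,s_a+s_b+y_{ab},\,s_a+s_c+y_{ac},\,s_b+s_c+y_{bc})\,dx\,ds
\]
is continuous. It is non-negative and has integral $0$, so $\varphi(0)=0$. Let $\Omega=[0,1)^2$, and let $\Gamma$ consist of the triples of points $(x_i,s_i)$ with
\[
W(x_1,x_2,x_3,s_1+s_2,s_1+s_3,s_2+s_3)=0.
\]
Then $|\Gamma|\leq\tau$, and almost every $\ell$-tuple contains at least two triples from $\Gamma$. In particular, $|\Gamma|=\tau$.

Let $h$ be a bounded function on $\Omega$ with mean zero. For small $|\delta|$, the set $\Gamma$ remains a cover under the measure with density $1+\delta h$. So its measure, as a polynomial in $\delta$, has a local minimum at $0$. The linear term vanishes for all $h$, which means that the link $L_y=\{(x,x'):(x,x',y)\in\Gamma\}$ has measure $\tau$ for almost every $y$. The quadratic term is non-negative. Write $a_y(X,Z)$ for the density of $L_y$ in $X\times Z$. Taking $h=\mathbf1_X-|X|$ gives
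\begin{equation}\label{eq:diag}
\int a_y(X,X)\,dy\geq\tau\qquad\text{whenever }|X|>0.
\end{equation}

For almost every $y$, we have $|L_y|=\tau$ and almost every $(\ell-1)$-tuple contains a triple from $\Gamma$ or two pairs from $L_y$. Fix such a $y$. Given disjoint sets $X,Z$ of equal positive measure, obtain $L$ from $L_y$ by removing all pairs between $X$ and $Z$ and adding $X^2\cup Z^2$. Two different pairs between $X$ and $Z$ involve two points of $X$ or two points of $Z$. So almost every $(\ell-1)$-tuple contains a triple from $\Gamma$ or a pair from $L$.

Add to $\Omega$ an atom of mass $\delta$ with link $L$, and include all triples that use the atom at least twice. This gives a cover of measure $\tau+3\delta(|L|-\tau)+O(\delta^2)$. Hence $|L|\geq|L_y|$, which implies
\begin{equation}\label{eq:link}
a_y(X,X)\leq2-2a_y(X,Z).
\end{equation}

Let $X_r(x)$ be the dyadic square of side $2^{-r}$ containing $x$, and let $\Omega_y$ be the set of points of positive degree in $L_y$. By the Lebesgue density theorem and Fubini's theorem, for almost every $x\in\Omega_y$ there is $z\neq x$ with $a_y(X_r(x),X_r(z))\to1$ as $r\to\infty$. Then $a_y(X_r(x),X_r(x))\to0$ by~\eqref{eq:link}. The same limit holds for almost every $x\notin\Omega_y$, because there the density of $\Omega_y$ in $X_r(x)$ tends to $0$. By dominated convergence,
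\[
\iint a_y(X_r(x),X_r(x))\,dx\,dy\to0,
\]
which contradicts~\eqref{eq:diag}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have not obtained the optimal single-step bound for cliques when $k\geq15$. The restriction enters only through Lemma~\ref{lem:family}\eqref{it:good}. Also, although~\eqref{eq:order} shows that the gaps are $O(\ell^{-k})$ on average, we do not know this for every individual $\ell$.

\begin{problem}
Is $\pi(K_{\ell+1}^{(k)})-\pi(K_\ell^{(k)})=\Theta_k(\ell^{-k})$ for every $k\geq3$?
\end{problem}

The density $\pi(K_{\ell+1}^{(k)-})$ lies between $\pi(K_\ell^{(k)})$ and $\pi(K_{\ell+1}^{(k)})$. Whether it always differs from the former is Problem~4.1 of~\cite{LSWYZ}, which we leave open. By Theorem~\ref{thm:minus}, it differs from the latter when $k=3$. Together with the case $t=k$ of Theorem~\ref{thm:daisy}, this suggests the following.

\begin{problem}
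Is $\pi(K_\ell^{(k)-})<\pi(K_\ell^{(k)})$ for all $k\geq4$ and $\ell\geq k+2$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AKPSS} M. Ajtai, J. Koml\'os, J. Pintz, J. Spencer, and E. Szemer\'edi, \emph{Extremal uncrowded hypergraphs}, J. Combin. Theory Ser. A \textbf{32} (1982), 321--335.

\bibitem{dC} D. de Caen, \emph{Extension of a theorem of Moon and Moser on complete subgraphs}, Ars Combin. \textbf{16} (1983), 5--10.

\bibitem{DLR} R. A. Duke, H. Lefmann, and V. R\"odl, \emph{On uncrowded hypergraphs}, Random Structures Algorithms \textbf{6} (1995), 209--212.

\bibitem{ES} G. Elek and B. Szegedy, \emph{A measure-theoretic approach to the theory of dense hypergraphs}, Adv. Math. \textbf{231} (2012), 1731--1772.

\bibitem{LP} L. Li and L. Postle, \emph{The chromatic number of triangle-free hypergraphs}, arXiv:2202.02839.

\bibitem{LSWYZ} H. Liu, B. Sch\"ulke, S. Wang, H. Yang, and Y. Zhang, \emph{Separating hypergraph Tur\'an densities}, arXiv:2410.08921.

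\bibitem{MZ} J. Ma and Z. Zhao, \emph{Tur\'an's conjecture for complete $3$-uniform hypergraphs is false}, arXiv:2612.29241.

\bibitem{PYZ} O. Pikhurko, J. Yang, and X. Zhu, \emph{Tur\'an densities of hypergraph augmentations}, arXiv:2610.11757.

\bibitem{Zhao} Y. Zhao, \emph{Hypergraph limits: a regularity approach}, Random Structures Algorithms \textbf{47} (2015), 205--226.

\end{thebibliography}

\end{document}
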